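\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gV}{\mathsf{V}}
\newcommand{\gR}{\mathsf{R}}
\newcommand{\gF}{\mathsf{F}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Phor}{\mathcal{P}^{\rm hor}}
\newcommand{\Pver}{\mathcal{P}^{\rm ver}}
\newcommand{\Fver}{F^{\rm ver}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
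\newtheorem{remark}{Remark}

\begin{document}

\title[Gluing saddle towers without rigidity]{Gluing saddle towers without rigidity:\\Singly periodic minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen glued Karcher--Scherk saddle towers along a planar graph into singly periodic minimal surfaces, assuming that the graph and the phases of the towers are both balanced and rigid. We work without either rigidity assumption. We describe all surfaces glued along a given graph by exact equations on their fluxes. These yield necessary balancing conditions, one of which is new, and show that every topologically stable solution of these conditions comes from minimal surfaces.

For a class of graphs of arbitrary genus, balance alone is necessary and sufficient. In general it is not sufficient: we give a counterexample for each of the two rigidity assumptions. We also settle two examples that Chen left open. In particular, the singly periodic analogue of the tetragonal gyroid exists and is embedded.
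\end{abstract}

\maketitle

\section{Introduction}

Traizet~\cite{T96,T01} constructed singly periodic minimal surfaces (SPMSs) by placing Scherk towers over the crossings of a line arrangement and gluing their wings. His surfaces have a horizontal mirror. Chen and Traizet~\cite{CT} discovered, in the triply periodic setting, that the towers may stand at different heights, or \emph{phases}, provided that exponentially small vertical forces are in equilibrium. Chen~\cite{C} then treated SPMSs glued from Karcher's saddle towers along a planar graph $\Gamma$.

His main result~\cite[Theorem~2]{C} is, to our knowledge, still the most general of its kind. It requires the graph and the phases to be \emph{balanced}, meaning that certain forces vanish. It also requires each of them to be \emph{rigid}, meaning that the differential of the corresponding forces has full rank. Two natural examples fail the second requirement and remain undecided in~\cite{C}. One would like to know whether rigidity is needed at all:
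\begin{quote}
\emph{Is every balanced configuration a limit of minimal surfaces?}
\end{quote}

We answer this question, and extend Chen's theorem as follows.
\begin{itemize}
\item With no rigidity assumption, the surfaces glued along $\Gamma$ correspond exactly to the solutions of a finite system of equations (Theorem~\ref{thm:exact}).
\item The system has an explicit leading term $\Psi$. It consists of the vertical forces of~\cite{CT,C} and a new horizontal force of second order. The vanishing of $\Psi$ is necessary, and every stable zero of $\Psi$ gives surfaces. At a regular zero they form a smooth family, which is unique (Theorem~\ref{thm:main}). Chen's theorem is a special case of the existence statement.
\item The answer to the question is yes if no two edges coincide and the bounded faces are pairwise disjoint, for instance if there is only one (Proposition~\ref{prop:flexible}).
\item In general the answer is no. One balanced graph is not a limit for any choice of phases, and an arrangement of nine lines carries balanced phases that are not a limit (Theorem~\ref{thm:counter}).
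\end{itemize}
Unstable zeros of $\Psi$ may or may not come from surfaces. We decide several of them, but we have no general criterion for them other than the exact equations.

Our tool is Traizet's node-opening technique, including the expansion of periods as a logarithm plus an analytic function~\cite{T01,T02,CT}. The change is in the order of the steps. In~\cite{CT,C} the fluxes through the necks are solved for in terms of the node-opening parameters. We prescribe the fluxes and solve for the complex structure. The logarithmic terms then become explicit functions of the fluxes, which lets us see effects far below the leading order.

\begin{example}\label{ex:square}
Take four lines bounding a square, and let the phase increase by $\pi/2$ along each side. This is the ``singly periodic tG'' of~\cite[Example~8]{C}, where both existence and embeddedness are left open. We show in Section~\ref{ssec:gyroid} that the surfaces exist. Their nearly parallel ends diverge, at an angle of order $Le^{-2L}$ when the towers are at distance $L$. Hence they are embedded. \qed
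\end{example}

Section~\ref{sec:result} fixes the language and states the results. Section~\ref{sec:examples} applies them to examples, among them the two counterexamples. Section~\ref{sec:proof} contains the construction and the remaining proofs.

\section{Main result}\label{sec:result}

\subsection{Graph theory}

We identify $\R^2$ with $\C$, with inner product $\langle\cdot,\cdot\rangle$. A \emph{graph} $\Gamma$ is a connected figure with a finite set $\gV\subset\C$ of vertices and finitely many edges. An edge is either a segment between two vertices (a \emph{closed edge}) or a half-line from a vertex (a \emph{ray}). No edge has a vertex in its interior, and two edges either coincide or have disjoint interiors. Coincident edges are ordered side by side, so that pulling them slightly apart gives a plane multigraph. We write $\gF$ for its set of bounded faces, digons included, and $\gR$ for the set of rays.

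As in~\cite{C}, a closed edge consists of two half-edges $h$ and $-h$, a ray $r$ is one half-edge, and $\eta$ denotes a half-edge of either kind. The initial vertex of $\eta$ is $v(\eta)$, and $\eta\in v$ means $v(\eta)=v$. The direction of $\eta$ is $u_\eta=e^{\ii\theta^\circ_\eta}$, and $\ell_h$ is the length of $h$. A face is identified with the cycle of half-edges around it.

We call $\Gamma$ \emph{admissible} if it is orientable and balanced and its vertices are ordinary, in the following sense.
\begin{itemize}
\item All faces, bounded or not, carry signs that alternate across each edge. We write $\sigma_\eta$ for the sign on the left of $\eta$.
\item $\sum_{\eta\in v}u_\eta=0$ at every vertex $v$.
\item The vectors $u_\eta$, $\eta\in v$, are not all collinear. If $\deg v\ge6$, no $\deg v-2$ of them are collinear.
\end{itemize}
These are the conditions for a saddle tower to exist at each vertex.

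We use the following facts~\cite{K,PT}, summarized in~\cite[\S2]{CT}. The tower $S_v$ is an embedded minimal surface of genus zero in $\R^2\times\R/2\pi\Z$, unique up to translation. It has one Scherk end (\emph{wing}) in each direction $u_\eta$, $\eta\in v$. Two horizontal mirrors cut it into two graphs over a horizontal domain. They meet it along convex arcs, one in each face at $v$, joining consecutive wings. The arcs in positive faces have a common height, the \emph{phase}. We place $S_v$ at phase $0$.

There is a unique $\mu_\eta\in\C$ such that the wing $\eta$ is given by
\begin{equation}\label{eq:wing}
\big(\mu_\eta+(x+\ii\sigma_\eta y)u_\eta,\;x_3\big),\qquad y=e^{-x}\cos x_3+O(e^{-2x}),\quad x\to\infty;
\end{equation}
see Section~\ref{ssec:weierstrass}. A \emph{phase function} is a function $\phi_h=\varphi_{v(-h)}-\varphi_{v(h)}$, where $\varphi\colon\gV\to\R/2\pi\Z$. Phase functions form a torus $\cT$ of dimension $|\gV|-1$.

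\subsection{Fluxes and periods}

The next definition spells out the behavior of the surfaces in~\cite{C}. Our $\eps$ is the $\eps^2$ of that paper.

\begin{definition}
A sequence $M_n$ of complete minimal surfaces immersed in $\R^2\times\R/2\pi\Z$ is \emph{glued along $\Gamma$} if there are points $X_{v,n}$ and disjoint compact domains $D_{v,n}\subset M_n$ with two properties.
\begin{itemize}
\item $D_{v,n}-X_{v,n}$ is a normal graph, tending smoothly to zero, over $S_v$ truncated farther and farther out.
\item The rest of $M_n$ consists of an annulus joining the wings $h$ and $-h$ for each closed edge, and a Scherk end for each ray.
\end{itemize}
The sequence \emph{converges to $(\Gamma,\phi)$} at scale $\eps_n\to0$ if moreover, for all $h$,
\[
X_{v(-h),n}-X_{v(h),n}=\big(\eps_n^{-1}(\ell_hu_h+o(1)),\;\phi_h+o(1)\big).
\]
\end{definition}

Let $f_\eta\in\R^3$ be the integral of the outward conormal along the boundary curve of $D_{v,n}$ in the wing $\eta$, divided by $2\pi$. The \emph{flux} $f=(f_\eta)$ lies in the space $\cF$ defined by
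\[
f_{-h}=-f_h,\qquad \sum_{\eta\in v}f_\eta=0,\qquad f_r\text{ is a horizontal unit vector}.
\]
It tends to $f^\circ=(u_\eta,0)_\eta$. For $f$ near $f^\circ$ we write
\begin{equation}\label{eq:s}
f_\eta=(\rho_\eta e^{\ii\theta_\eta},g_\eta),\qquad
s_h=\tfrac12\big(|f_h|^2-1\big)+\ii g_h=e^{-L_h+\ii\psi_h},
\end{equation}
where $L_h$ and $\psi_h$ are defined when $s_h\ne0$. Thus $s_{-h}=\overline{s_h}$ and
\begin{equation}\label{eq:rhog}
g_h=e^{-L_h}\sin\psi_h,\qquad \rho_h^2=1+2e^{-L_h}\cos\psi_h-g_h^2 .
\end{equation}

\begin{theorem}[Exact equations]\label{thm:exact}
Let $\Gamma$ be admissible. On a neighborhood $\cU$ of $f^\circ$ in $\cF$ there are real-analytic functions $\lambda_h\in\C$ and $\nu_h\in\R$, antisymmetric in $h$, with
\[
\lambda_h(f^\circ)=\mu_h-\mu_{-h},\qquad \nu_h=O\big(\max\nolimits_{h'}|g_{h'}|\big),
\]
that have the following properties. For a cycle $c$ and for $f\in\cU$ with all $s_h\ne0$, put
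\[
\Phor_c=\sum_{h\in c}\big(L_h\rho_he^{\ii\theta_h}+\lambda_h\big),\qquad
\Pver_c=\sum_{h\in c}\big(\psi_h+L_hg_h+\nu_h\big)\in\R/2\pi\Z .
\]
\begin{enumerate}
\item If $\Phor_c$ and $\Pver_c$ vanish for all $c\in\gF$, then $f$ is the flux of a complete immersed minimal surface $M(f)$ of genus $|\gF|$ with $|\gR|$ Scherk ends.
\item A sequence is glued along $\Gamma$ if and only if its terms are, eventually and up to translations, surfaces $M(f_n)$ with $f_n\to f^\circ$. It converges to $(\Gamma,\phi)$ if and only if moreover $\eps_nL_h\to\ell_h$ and $\psi_h\to\phi_h$.
\item If an isometry $T$ of $\C$, with linear part $T_*$, preserves $\Gamma$ and $f$, then $\Phor_{Tc}=T_*\Phor_c$.
\item If all degrees are four and all $s_h$ vanish, then $\lambda_h(f)=\mu_h-\mu_{-h}$, where $\mu$ is computed for the Scherk towers with wing directions $f_\eta$.
\end{enumerate}
\end{theorem}

\subsection{Horizontal balance}

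A \emph{deformation} $\xi=(\dot\ell,\dot\theta)$ assigns a real number $\dot\ell$ to each closed edge and a real number $\dot\theta$ to each edge. The linearized forces and periods are
\[
F_v(\xi)=\sum_{\eta\in v}\ii\dot\theta_\eta u_\eta,\qquad
P_c(\xi)=\sum_{h\in c}(\dot\ell_h+\ii\ell_h\dot\theta_h)u_h\qquad(v\in\gV,\ c\in\gF).
\]
In~\cite{C}, the graph is called \emph{rigid} if $(F,P)$ is surjective.

A \emph{slide} is a displacement $y\in\C^\gV$ of the vertices such that $y_{v(-h)}-y_{v(h)}\in\R u_h$ for all $h$ and $y_{v(r)}\in\R u_r$ for all rays $r$. Let $\cN$ be the space of slides.

\begin{lemma}\label{lem:image}
The image of $(F,P)$ is $\cN^\perp\times\C^\gF$. In particular, $\Gamma$ is rigid if and only if $\cN=0$.
\end{lemma}

\begin{proof}
Let $(y_v,j_c)$ be orthogonal to the image, and put $j_h=\sum_{c\ni h}j_c-\sum_{c\ni-h}j_c$. Then $\sum_{h\in v}j_h=0$. Orthogonality means
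\[
\langle j_h,u_h\rangle=0,\qquad \langle \ell_hj_h+y_{v(h)}-y_{v(-h)},\ii u_h\rangle=0,\qquad\langle y_{v(r)},\ii u_r\rangle=0 .
\]
Hence $\ell_h|j_h|^2=\langle y_{v(-h)}-y_{v(h)},j_h\rangle$. The right-hand sides add up to zero, so all $j_h$ vanish, and therefore all $j_c$. The remaining conditions say that $y\in\cN$.
\end{proof}

There are $|\gV|+|\gF|-1$ closed edges. So the solutions of
\begin{equation}\label{eq:X}
F_v(\xi)=0,\qquad P_c(\xi)=-\sum_{h\in c}(\mu_h-\mu_{-h})
\end{equation}
form a non-empty affine space $\cX$ of dimension $|\gR|-2+\dim\cN$. For a slide $y$ and an edge $e$, put $\omega_e(y)=\sum_{\eta\in e}\langle y_{v(\eta)},u_\eta\rangle$. The \emph{second-order force} $\Omega(\xi)\in\cN^*$ is defined by
\[
\Omega(\xi)(y)=\sum_e\omega_e(y)\,\dot\theta_e^{\,2}.
\]
It is analogous to the stress test for second-order rigidity of frameworks~\cite{CW}.

Balance gives $\sum_e\omega_e=0$. Hence, if each edge $e$ is given a weight $\rho_e$ and is turned by the angle $\alpha_e=\theta_\eta-\theta_\eta^\circ$, then
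\begin{equation}\label{eq:slide}
\sum_v\Big\langle y_v,\sum_{\eta\in v}\rho_\eta e^{\ii\theta_\eta}\Big\rangle=\sum_e\omega_e(y)\,(\rho_e\cos\alpha_e-1).
\end{equation}

\subsection{Vertical balance}\label{ssec:vertical}

For $\emptyset\ne C\subsetneq\gV$, let $m(C)$ be the set of the shortest half-edges from $C$ to $\gV\setminus C$. The vertical forces of~\cite{CT,C} are
\[
\Fver_C(\xi,\phi)=\sum_{h\in m(C)}K_h\sin\phi_h,\qquad K_h=e^{-\dot\ell_h}.
\]
(The normalization in~\eqref{eq:wing} makes the amplitudes $\Upsilon_\eta$ of those papers equal to~$1$.) The phase function is \emph{balanced} if all these forces vanish.

As in~\cite{CT}, it suffices to consider $|\gV|-1$ sets $C$, which we choose as follows. An \emph{$\ell$-cluster} is a connected component of the vertex set with respect to the edges shorter than $\ell$. The clusters, for all $\ell$, form a tree under inclusion, with root $\gV$. Discard the root and one child of each non-leaf, and let $\gK$ be the family of the remaining $|\gV|-1$ clusters. Their indicator functions, together with the constant $1$, form a basis of $\R^\gV$.

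The shortest edges leaving a cluster lead to its siblings, so the forces on siblings add up to zero. Moreover, any $C$ is a union of $\ell$-clusters, where $\ell$ is the length of the edges in $m(C)$. So all forces vanish as soon as $\Fver=(\Fver_C)_{C\in\gK}$ does. The same holds with any antisymmetric function in place of $K_h\sin\phi_h$.

For a function $k$ on closed edges, define
\[
D_k\colon\R^\gV/\R\to\R^\gK,\qquad (D_k\dot\varphi)_C=\sum_{h\in m(C)}k_h(\dot\varphi_{v(-h)}-\dot\varphi_{v(h)}).
\]
If $k>0$ then $D_k$ is invertible, as one sees by testing on the set where $\dot\varphi$ is maximal. We have $\partial_\phi\Fver=D_{K\cos\phi}$, and $\phi$ is called \emph{rigid} in~\cite{C} if this map is invertible. In particular, $\phi=0$ is balanced and rigid.

We combine the forces into one map
\[
\Psi=(\Omega,\Fver)\colon\cX\times\cT\to\cN^*\times\R^\gK .
\]

\begin{definition}
A zero of $\Psi$ is \emph{regular} if the differential of $\Psi$, with respect to $\xi$ and $\phi$ together, is surjective there. It is \emph{stable} if, on each of its neighborhoods, every continuous map uniformly close enough to $\Psi$ has a zero.
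\end{definition}

Regular zeros are stable. So are zeros that have non-zero local degree on some slice, and so are limits of stable zeros.

We say that a sequence \emph{converges to $(\xi,\phi)$} if it converges to $(\Gamma,\phi)$ and its fluxes satisfy
\[
L_h-\ell_h/\eps_n\to\dot\ell_h,\qquad(\theta_\eta-\theta^\circ_\eta)/\eps_n\to\dot\theta_\eta .
\]

\begin{theorem}[SPMSs]\label{thm:main}
Let $\Gamma$ be any admissible graph, and let $\zeta^\circ=(\xi^\circ,\phi^\circ)$.
\begin{enumerate}
\item If some sequence of surfaces converges to $\zeta^\circ$, then $\xi^\circ\in\cX$ and $\Psi(\zeta^\circ)=0$.
\item If $\zeta^\circ$ is a stable zero of $\Psi$, there are immersed SPMSs $M_\eps$ of genus $|\gF|$ with $|\gR|$ Scherk ends, defined for all small $\eps>0$, that converge to $\zeta^\circ$.
\item If $\zeta^\circ$ is a regular zero, then a neighborhood $W$ of $\zeta^\circ$ in $\Psi^{-1}(0)$ is a manifold of dimension $|\gR|-2$. There is a smooth family $M_{\eps,\zeta}$ of such surfaces, for small $\eps>0$ and $\zeta\in W$, that converges to $\zeta$ as $\eps\to0$. Every sequence that converges to $\zeta^\circ$ eventually consists of translates of members of this family.
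\end{enumerate}
\end{theorem}

If $\Gamma$ and $\phi^\circ$ are both rigid, then $\cN=0$ and $W$ is a graph over an open subset of $\cX$. The existence part of (3) is then~\cite[Theorem~2]{C}.

We call $\Gamma$ \emph{flexible} if $(F,P)$ is surjective already on the subspace $\dot\ell=0$.

\begin{proposition}\label{prop:flexible}
If $\Gamma$ is admissible and flexible, then $(\xi,\phi)\in\cX\times\cT$ is a limit of surfaces if and only if $\phi$ is balanced. An admissible graph is flexible if no two of its edges coincide and no two of its bounded faces share a vertex.
\end{proposition}

\begin{proof}
For a flexible graph, $\cN=0$ and the $K_h$ can be varied independently on $\cX$. Let $(\xi,\phi)$ be a zero of $\Psi$. Since $\det D_k$ is a non-zero polynomial in $k$, there is $k$ arbitrarily close to $K\cos\phi$ with $D_k$ invertible. On the edges where $\sin\phi_h=0$, change $K_h$ so that $K_h\cos\phi_h=k_h$. This gives a nearby zero. On the other edges, accompany a variation $\dot\phi$ by
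\[
\dot K_h=(k_h-K_h\cos\phi_h)\,\dot\phi_h/\sin\phi_h .
\]
The resulting variation of $\Fver$ is $D_k\dot\varphi$, so the nearby zero is regular. Hence $(\xi,\phi)$ is stable, and Theorem~\ref{thm:main} applies.

Under the second hypothesis, any value of $P_c$ is obtained by turning the edges of $c$, without affecting the other periods. Now let $\eta\in v$ be a ray or a bridge. Setting $\dot\theta=1$ on $\eta$ and on all edges beyond it adds $\ii u_\eta$ to $F_v$ and changes nothing else. It remains to see that these $u_\eta$ span $\C$. This is clear if $v$ is on no bounded face. Otherwise the two edges of the face at $v$ are consecutive, so their directions do not add up to zero. The other directions, which are distinct and at least two in number, therefore cannot be collinear.
\end{proof}

Without some such hypothesis, neither rigidity assumption can be deleted.

\begin{theorem}\label{thm:counter}
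\leavevmode
\begin{enumerate}
\item There is an admissible graph $\Gamma$ such that, for every $\phi$, no sequence of surfaces converges to $(\Gamma,\phi)$.
\item There are a simple arrangement $\Gamma$ of nine lines, which is rigid, and a zero $(\xi,\phi)$ of $\Psi$, such that no sequence of surfaces converges to $(\Gamma,\phi)$.
\end{enumerate}
\end{theorem}

\subsection{Embeddedness}

Number the rays in the counterclockwise order in which they cross a large circle. Chen observed that only the ends can destroy embeddedness, and gave sufficient conditions from expansions of their directions~\cite[Theorems~3--6]{C}. We need the exact form of this observation.

\begin{theorem}\label{thm:embed}
Let $M_n$ converge to $(\Gamma,\phi)$. For large $n$, the surface $M_n$ is embedded if and only if its flux satisfies $\theta_1\le\dots\le\theta_{|\gR|}\le\theta_1+2\pi$.
\end{theorem}

\section{Examples}\label{sec:examples}

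\subsection{Singly periodic gyroids}\label{ssec:gyroid}

We return to Example~\ref{ex:square}, with a unit square bounded by the cycle $h_1,\dots,h_4$. By symmetry, $\xi=0$ lies in $\cX$, and $\phi_{h_j}=\pi/2$ is balanced. The graph is flexible and no $\sin\phi_h$ vanishes, so the proof of Proposition~\ref{prop:flexible} shows that this zero is regular. Theorem~\ref{thm:main} gives, for each small $\eps$, a six-dimensional family of surfaces with no horizontal mirror.

To find embedded members, let $L=1/\eps$ and $\psi\in[\pi/4,3\pi/4]$. Define $\rho,g$ by~\eqref{eq:rhog}, and set $f_{h_j}=(\rho u_{h_j},g)$. At each corner, let the two rays make angles $\pm\beta$ with the outward diagonal, where $2\cos\beta=\sqrt2\rho$. Then $f\in\cF$, and $f$ is invariant under the quarter turn. So $\Phor=0$ by Theorem~\ref{thm:exact}(3).

The vertical period is $4\psi+4Lg+O(g)$. By the Intermediate Value Theorem it equals $2\pi$ for some $\psi=\pi/2-Lg+O(g)$. Then~\eqref{eq:rhog} gives
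\[
\rho^2=1+(2L+O(1))\,e^{-2L}>1 .
\]
Hence $\beta<\pi/4$, so the rays are in strict cyclic order. By Theorem~\ref{thm:embed} the surface is embedded.

\subsection{Non-rigid graphs}

In this subsection every edge is doubled.

\begin{example}[Two rings]
Take two regular hexagons exchanged by the half turn about a common vertex. At each of the other ten vertices, draw the half-line pointing away from the center of its hexagon. Two pairs of these half-lines cross, and we make the crossings vertices. After doubling, the graph is admissible.

A slide vanishes at the crossings and moves the ten vertices radially. It follows that $\cN$ is spanned by the slide that dilates one hexagon and shrinks the other. So the graph is not rigid.

Opening a double ray, by setting $\dot\theta=\pm\beta$ on its two members, preserves $\cX$. Open the two double rays on the line through the centers by $\beta_1$ and $\beta_2$. Up to a non-zero factor, $\Omega$ becomes $\beta_1^2-\beta_2^2$ plus an affine function, so it has a zero where its gradient does not vanish. Together with $\phi=0$ this is a regular zero of $\Psi$, and Theorem~\ref{thm:main} produces surfaces. \qed
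\end{example}

The \emph{benzene} graph of~\cite[Example~11]{C} is a regular hexagon with an outward ray at each corner, all edges doubled.

For the \emph{naphthalene} graph, take the equiangular hexagon with successive sides $3,1,3,2,2,2$. Attach a regular hexagon along its first side, add a ray along the outer bisector at each of the eight vertices off that side, and double all edges.

In both graphs, three pairs of edges meet at $120^\circ$ at each vertex. The \emph{spokes} of a hexagon are the edges that leave it.

\begin{lemma}\label{lem:hexagon}
Let $\Gamma$ be one of these two graphs, let $M_n$ converge to $(\Gamma,\phi)$, and put $\tau=\max|s_h|$. Then each hexagon satisfies
\[
\sum_{\rm sides}\re s_h-\sum_{\rm closed\ spokes}\re s_h\le o(\tau).
\]
\end{lemma}

\begin{proof}
For each pair of coincident edges, write the two angles $\theta-\theta^\circ$ as $\bar\alpha\pm\delta$. Let $D=\max|\delta|$. The horizontal fluxes of a pair add up to $2ue^{\ii\bar\alpha}+O(D^2+\tau)$, and three such vectors add up to zero at each vertex. So the numbers $\bar\alpha$ differ from each other by $O(D^2+\tau)$. After a small rotation of $M_n$ we may assume that they are all $O(D^2+\tau)$. Then $|f-f^\circ|=O(D+\tau)$.

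Consider the digon formed by a closed pair $h,h'$. The component of its horizontal period along $\ii u_he^{\ii\bar\alpha}$ gives
\[
(L_h\rho_h+L_{h'}\rho_{h'})\sin\delta=-\langle\lambda_h-\lambda_{h'},\ii u_he^{\ii\bar\alpha}\rangle .
\]
All towers are congruent and have threefold symmetry. So the distance between parallel wings is the same at both ends of $h$, and the right-hand side vanishes at $f^\circ$. Therefore $\delta=O(\eps_n(D+\tau))$ for closed pairs.

Moving each vertex of a hexagon by the unit vector of its spokes is a slide, with $\omega_e=-1$ on the sides and $\omega_e=1$ on the spokes. The left-hand side of~\eqref{eq:slide} vanishes, and $\rho_h-1=\re s_h+O(\tau^2)$. We obtain
\[
\sum_{\rm sides}\re s_h-\sum_{\rm closed\ spokes}\re s_h+\sum_{\text{pairs of rays}}\delta^2=o(D^2+\tau),
\]
where the last sum is over the rays that leave the hexagon. Every ray leaves some hexagon. Together with the estimate for closed pairs, this gives $D^2=O(\tau)$, and the lemma follows.
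\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(1)]
Let $h,h'$ be the two half-edges of length $1$ at a vertex $v$ of the naphthalene graph. All other closed edges are longer, so they have $|s|=o(\tau)$. The arguments of $s_h$ and $s_{h'}$ have the same limit, so $|s_h+s_{h'}|\ge(1-o(1))\tau$.

These two edges are sides of the first hexagon and spokes of the second. Lemma~\ref{lem:hexagon} therefore gives $\re(s_h+s_{h'})=o(\tau)$. The vertical fluxes at $v$ add up to zero, so $\im(s_h+s_{h'})=o(\tau)$ as well. This is a contradiction.
\end{proof}

\begin{example}[Benzene]
The benzene graph is not a limit with $\phi\equiv0$. Indeed, we would have $\re s_h\sim|s_h|$ on all sides, contradicting Lemma~\ref{lem:hexagon}.

It is, however, a limit of embedded surfaces with $\phi\equiv\pi$. Take $\psi\equiv\pi$, so that $g\equiv0$ and all vertical periods vanish. Keep the directions of the closed edges. Put $L_h=L_1$ on the inner edges and $L_h=L_2$ on the outer edges, so that $\rho_j^2=1-2e^{-L_j}$. Open each double ray by $\pm\beta$ in the cyclic order, where $2\cos\beta=\rho_1+\rho_2<2$.

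This flux has the symmetries of the hexagon. By Theorem~\ref{thm:exact}(3), the horizontal period of the hexagon vanishes, and that of a digon is parallel to its edges. The latter has signed length $\rho_1L_1-\rho_2L_2+O(1)$. So for every large $L_1$ it vanishes at some $L_2=L_1+O(1)$. The surfaces are embedded by Theorem~\ref{thm:embed}. \qed
\end{example}

\subsection{Non-rigid phases}

Let $\Delta=APB$ be the triangle with base $|AB|=2$ and legs $|AP|=|PB|=3$.

\begin{example}[An isosceles triangle]
Let $\Gamma$ consist of the three lines bounding $\Delta$, and choose $\xi$ so that the legs have equal $K_h$. If $\varphi_B=\varphi_A+\pi$, then the phase function is balanced for \emph{every} $\varphi_P$. (This case is missing from~\cite[Example~7]{C}.) None of these phase functions is rigid. All of them are limits of embedded surfaces, by Proposition~\ref{prop:flexible} and Theorem~\ref{thm:embed}. \qed
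\end{example}

To realize a given $\varphi_P$, the triangle has to deviate slightly from being isosceles. We now arrange six such triangles whose deviations are incompatible.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(2)]
\emph{The graph.} Let $b_1,b_2,b_3$ be the barycentric coordinates of $\Delta$ that vanish on $AP$, $PB$, $BA$ respectively. Let $\Gamma$ consist of the lines
\[
b_1=10i,\qquad b_2=10j,\qquad b_3=10k,\qquad i,j,k\in\{-1,0,1\}.
\]
No three are concurrent. For $i+j+k=0$ the three lines bound a face $\Delta_{ijk}$, which is a translate of $\Delta$. These seven faces are disjoint, and all other closed edges have length at least $18$. The graph is rigid, because the component of a slide normal to a line is constant along that line and vanishes on its rays.

Label the vertices of each $\Delta_{ijk}$ by $A,P,B$, and its half-edges $AP$, $PB$, $BA$ by $1,2,3$. A Scherk tower has a vertical mirror that exchanges any two given consecutive wings $\eta,\eta'$. Hence
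\[
\mu_\eta-\mu_{\eta'}=\gamma(\alpha)(u_\eta-u_{\eta'})
\]
for a smooth real function $\gamma$ of their angle $\alpha$. So in any triangular face,
\begin{equation}\label{eq:gamma}
\sum_h(\mu_h-\mu_{-h})=\sum_h(\gamma_h+\gamma_h')u_h,
\end{equation}
where $\gamma_h$ and $\gamma'_h$ are the values of $\gamma$ at the angles adjacent to $h$.

\emph{The zero of $\Psi$.} There are $y_v\in\C$ such that, for all $h$,
\[
y_{v(-h)}+\mu_{-h}-y_{v(h)}-\mu_h=\dot\ell_hu_h\quad\text{with }\dot\ell_h\in\R .
\]
Indeed, the components of $y$ normal to a line can be chosen successively along that line, and each vertex lies on just two lines. Then $\xi=(\dot\ell,0)$ lies in $\cX$. By~\eqref{eq:gamma}, $\dot\ell_1=\dot\ell_2$ in each $\Delta_{ijk}$.

In each $\Delta_{ijk}$ put $\phi_3=\pi$. Put $\phi_1=\pi/4$ if $(i,j,k)$ is an even permutation of $(-1,0,1)$, and $\phi_1=3\pi/4$ otherwise. This balances the edges of lengths $2$ and $3$. Treat the remaining lengths $\ell$ in increasing order. For each, add constants to $\varphi$ on the $\ell$-clusters so as to maximize $\sum_{\ell_h=\ell}K_h\cos\phi_h$. This balances the edges of length $\ell$ and leaves $\phi$ unchanged on shorter edges. In the end $\Psi(\xi,\phi)=0$.

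\emph{The vertical equations.} Suppose that a sequence converges to $(\Gamma,\phi)$, and drop the index $n$. Then $\tau=\max|s_h|=e^{-(2+o(1))/\eps}$. Fix a triangle $\Delta_{ijk}$ and put
\[
\kappa=e^{L_3-L_1}=e^{-(1+o(1))/\eps}.
\]
The vertical fluxes $g_1,g_2,g_3$ agree up to $O(e^{-17/\eps})$. From $g_3\sim g_1$ and~\eqref{eq:rhog} we get $\psi_3=\pi-(\sin\phi_1+o(1))\kappa$. The vertical period gives $\psi_1+\psi_2+\psi_3=O(\tau/\eps)=o(\kappa)$ modulo $2\pi$. Hence $\psi_2=\pi-\psi_1+(\sin\phi_1+o(1))\kappa$. Comparing $g_1$ and $g_2$, we find
\begin{equation}\label{eq:vertL}
L_2-L_1=\log\frac{\sin\psi_2}{\sin\psi_1}+o(\kappa)=-(\cos\phi_1+o(1))\,\kappa .
\end{equation}

\emph{The horizontal equations.} At each vertex, four vectors of length $1+O(\tau)$ add up to zero. So opposite ones are opposite up to $O(\tau)$. Hence $f=\hat f+O(\tau)$, where $\hat f\in\cF$ consists of horizontal unit vectors and has a single direction along each line.

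Let $\alpha,\beta$ be the angles at $A,B$ between these directions. By Theorem~\ref{thm:exact}(4) and~\eqref{eq:gamma}, the horizontal period of $\Delta_{ijk}$ gives
\[
\sum_h(L_h+\gamma_h+\gamma'_h)\hat f_h=O(\tau/\eps).
\]
By the law of sines,
\[
L_2-L_1=(L_3+O(1))\frac{\sin\alpha-\sin\beta}{\sin(\alpha+\beta)}+\gamma(\alpha)-\gamma(\beta)+O(\tau/\eps).
\]
Thus $L_2-L_1=(c+o(1))(\alpha-\beta)/\eps+o(\kappa)$ for a constant $c>0$. By~\eqref{eq:vertL}, the number $\alpha-\beta$ is negative for the three even permutations and positive for the three odd ones.

On the other hand, let $\vartheta_i,\vartheta'_j,\vartheta''_k$ be the directions that $\hat f$ assigns to the three lines. Then $\alpha-\beta=\vartheta_i+\vartheta'_j-2\vartheta''_k-\pi$. Each line occurs in exactly one even and one odd permutation. So the sum of $\alpha-\beta$ over the even permutations equals the sum over the odd ones, a contradiction.
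\end{proof}

\section{Construction}\label{sec:proof}

\subsection{Weierstrass parameterization}\label{ssec:weierstrass}

A dot denotes the complex bilinear product on $\C^3$, and $e_3=(0,0,1)$. We look for immersions $X=\re\int\Phi$, where $\Phi$ is a $\C^3$-valued meromorphic $1$-form with $Q=\Phi\cdot\Phi=0$.

\subsubsection{Saddle towers}

The tower $S_v$ is parameterized on a Riemann sphere $\hat\C_v$ by
\[
\Phi^\circ=\sum_{\eta\in v}\frac{Z^\circ_\eta\,dz}{z-p^\circ_\eta},\qquad Z^\circ_\eta=-(f^\circ_\eta+\ii\sigma_\eta e_3).
\]
The punctures $p^\circ_\eta$ are real, and the real circle parameterizes the convex arcs. We take the base point $O_v=\infty$ on an arc of height $0$.

The Gauss map $N$ extends across the punctures. Its component $N_3$ solves $\Delta N_3+|\nabla N|^2N_3=0$ and vanishes exactly on the real circle. By Hopf's lemma, $N$ is unbranched there.

In a coordinate $w_\eta=k_\eta(z-p_\eta^\circ)$ with $k_\eta$ real, write
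\[
\Phi^\circ=(Z^\circ_\eta+a_\eta w_\eta+\cdots)\,dw_\eta/w_\eta .
\]
Conformality gives $a_\eta\cdot Z^\circ_\eta=0$. Hence $a_\eta\in\Upsilon_\eta n_\eta+\C Z^\circ_\eta$, where $n_\eta=(\ii\sigma_\eta u_\eta,0)$ is the horizontal unit normal pointing to the positive face. The number $\Upsilon_\eta=a_\eta\cdot n_\eta$ is real, and it is non-zero because $N$ is unbranched. We fix $k_\eta$ so that $\Upsilon_\eta=1$.

The displacement of the wing along $n_\eta$ is then $\re w_\eta+O(w_\eta^2)$. By convexity, the arc in the positive face lies on the positive side of the asymptotic plane, so it is the arc $w_\eta>0$. This proves~\eqref{eq:wing}, and
\begin{equation}\label{eq:asymptotic}
X=\big(\mu_\eta-u_\eta\log|w_\eta|,\;\sigma_\eta\arg w_\eta\big)+O(w_\eta).
\end{equation}
Note that $n_{-h}=n_h$.

\subsubsection{Riemann surface}

On each sphere, keep three punctures fixed. Let the others, which we call \emph{free}, move to nearby complex positions $p_\eta$, and put $w_\eta=k_\eta(z-p_\eta)$. Fix a small $\delta>0$, and let $A_\eta$ be the circle $|w_\eta|=\delta$. For each closed edge take a small complex number $t_h=t_{-h}$, and open the node by the identification $w_hw_{-h}=t_h$. This gives a Riemann surface $\Sigma_{p,t}$, with nodes where $t_h=0$, and with marked points $p_r$.

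\subsubsection{Weierstrass data}

Let $Z=(Z_\eta)$ be close to $Z^\circ$, with $Z_\eta\in\C^3$, $Z_{-h}=-Z_h$ and $\sum_{\eta\in v}Z_\eta=0$. We use the following standard fact~\cite{M,T02}. There is a unique $1$-form $\Phi$ on $\Sigma_{p,t}$, holomorphic except for simple poles at the marked points and nodes, with $\int_{A_\eta}\Phi=2\pi\ii Z_\eta$. Away from the punctures, it depends holomorphically on $(p,t,Z)$.

In the neck of $h$, the Laurent expansion has the form
\begin{equation}\label{eq:laurent}
\Phi=\Big(Z_h+\sum_{k\ge1}a_{h,k}w_h^k-\sum_{k\ge1}a_{-h,k}w_{-h}^k\Big)\frac{dw_h}{w_h}.
\end{equation}
The coefficients $a_{h,k}=\frac1{2\pi\ii}\int_{A_h}w_h^{-k}\Phi$ are holomorphic in the parameters and are $O(\delta^{-k})$. At a marked point the same expansion holds without the last sum.

\subsection{Using the Implicit Function Theorem}

\subsubsection{Solving conformality problems}

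For each closed edge and each free puncture, respectively, put
\[
\hat q_h=\frac1{2\pi\ii}\int_{A_h}\frac{w_hQ}{dw_h},\qquad q_\eta=\frac1{2\pi\ii}\int_{A_\eta}\frac{Q}{dz}.
\]

\begin{lemma}\label{lem:Q}
Let $(p,t)$ be close to $(p^\circ,0)$, and let $Z_r\cdot Z_r=0$ for all rays. If all $\hat q_h$ and $q_\eta$ vanish, then $Q=0$.
\end{lemma}

\begin{proof}
Otherwise there are parameters tending to $(p^\circ,0)$, and non-zero quadratic differentials $Q_n$ with at most simple poles at the marked points, on which these functionals vanish. Normalize $Q_n$ to have maximum $1$ outside the disks $|w_\eta|<\delta$.

By the maximum principle, $Q_n/(dw_h/w_h)^2$ is bounded in the necks and $w_rQ_n/dw_r^2$ is bounded in the ends. So a subsequence converges to a non-zero differential on the spheres, with at most double poles at the $p^\circ_h$ and simple poles at the $p^\circ_r$. The conditions $\hat q_h=0$ remove the double poles. The conditions $q_\eta=0$ leave at most three simple poles on each sphere. Such a quadratic differential is zero, a contradiction.
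\end{proof}

\begin{proposition}\label{prop:pt}
For $Z$ near $Z^\circ$, the equations $\hat q=0$, $q=0$ have a unique solution $(p,t)$ near $(p^\circ,0)$. It is holomorphic in $Z$, and
\[
t_h=\frac{Z_h\cdot Z_h}{2b_h(Z)},
\]
where $b_h$ is holomorphic and $b_h(Z^\circ)=1$.
\end{proposition}

\begin{proof}
By~\eqref{eq:laurent},
\[
\hat q_h=Z_h\cdot Z_h-2t_hb_h,\qquad b_h=\sum_{k\ge1}t_h^{k-1}\,a_{h,k}\cdot a_{-h,k}.
\]
At $(p^\circ,0,Z^\circ)$ both $a_{h,1}$ and $a_{-h,1}$ lie in $n_h+\C Z_h^\circ$, so $b_h=1$. At this point, therefore, $\partial\hat q/\partial p=0$ and $\partial\hat q/\partial t=-2\,\mathrm{Id}$. By Lemma~\ref{lem:tower} in the appendix, $\partial q/\partial p$ is invertible. The holomorphic Implicit Function Theorem applies.
\end{proof}

\subsubsection{Computing the periods}

Now take $Z_\eta=-(f_\eta+\ii\sigma_\eta e_3)$ with $f\in\cF$ close to $f^\circ$. Then $X$ has flux $f$, and its period along $A_\eta$ is $2\pi\sigma_\eta e_3$. We have $Z_r\cdot Z_r=0$, so $Q=0$ by Lemma~\ref{lem:Q}.

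Represent each closed edge by the half-edge with $\sigma_h=1$. Then $Z_h\cdot Z_h=2s_h$, so $t_h=s_h/b_h$. Thus all nodes are open exactly when all $s_h\ne0$.

Integrate~\eqref{eq:laurent} from $w_h=\delta$ to $w_{-h}=\delta$, and add the integrals along fixed paths to the base points. This gives
\[
\int_{O_{v(h)}}^{O_{v(-h)}}\Phi=Z_h\log t_h+\Lambda_h(Z)
\]
with $\Lambda_h$ holomorphic near $Z^\circ$. By~\eqref{eq:asymptotic}, $\re\Lambda_h(Z^\circ)=(\mu_h-\mu_{-h},0)$ modulo $2\pi e_3$. Define
\[
(\lambda_h,\nu_h)=\re(\Lambda_h-Z_h\log b_h),
\]
normalized by $\nu_h(f^\circ)=0$ and extended antisymmetrically. Since $\re(Z_h\log s_h)=L_hf_h+\psi_he_3$, we obtain the exact formula
\begin{equation}\label{eq:period}
X(O_{v(-h)})-X(O_{v(h)})=L_hf_h+\psi_he_3+(\lambda_h,\nu_h)\pmod{2\pi e_3}.
\end{equation}

The functions $\lambda_h,\nu_h$ are defined and analytic for all $f$ near $f^\circ$ that satisfy the linear conditions $f_{-h}=-f_h$ and $\sum_{\eta\in v}f_\eta=0$. Suppose that such an $f$ has $g\equiv0$. Then $\overline Z$ is the mirror image of $Z$ in the horizontal plane. By uniqueness in Proposition~\ref{prop:pt}, the parameters $p,t$ and the numbers $b_h$ are real. Moreover, the pullback of $\Phi_3$ by $z\mapsto\bar z$ is $-\overline{\Phi_3}$.

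A path from $O_{v(h)}$ to $w_h=\delta$ differs from its conjugate by cycles $A_\eta$. So the real part of the integral of $\Phi_3$ along it lies in $\pi\Z$. The other terms of $\nu_h$ vanish, because the third components of $Z_h$ and $a_{\pm h,k}$ are imaginary. Hence $\nu_h\in\pi\Z$, and $\nu_h=0$ by continuity. This proves $\nu_h=O(\max|g|)$ in general.

\subsubsection{Proof of Theorem~\ref{thm:exact}}

(1) The homology of $\Sigma_{p,t}$ minus the marked points is generated by the $A_\eta$ and one cycle for each face. By~\eqref{eq:period}, $X$ is single-valued in $\R^2\times\R/2\pi\Z$ exactly when $\Phor$ and $\Pver$ vanish on all faces. By~\eqref{eq:laurent}, uniformly in the parameters,
\begin{equation}\label{eq:neck}
\Phi=\big(Z_h+O(|w_h|+|w_{-h}|)\big)\,dw_h/w_h
\end{equation}
in the necks, and similarly in the ends. So $\Phi$ has no zero where these coordinates are small, and the marked points are Scherk ends. Elsewhere $\Phi$ is close to $\Phi^\circ$, which has no zero. Thus $X$ is an immersion.

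(2) If $f_n\to f^\circ$, then $(p,t)\to(p^\circ,0)$, so the surfaces $M(f_n)$ are glued along $\Gamma$.

Conversely, let $M_n$ be glued along $\Gamma$. Orient each $D_{v,n}$ like $\hat\C_v$. The curves $A_h$ and $A_{-h}$ have opposite periods, so these orientations extend over the annuli. A Scherk end is conformally a punctured disk, at whose center the Weierstrass form has a simple pole~\cite{MR}.

The domains $D_{v,n}$ are asymptotically conformal to an exhaustion of the punctured spheres, and their complement consists of annuli and punctured disks. This means that the pointed Riemann surfaces $M_n$ converge to $\Sigma_{p^\circ,0}$ in the Deligne--Mumford compactification. The plumbing parameters $(p,t)$ form a local chart at that point; see~\cite{HK} or~\cite[Chapter~XI]{ACG}. So $M_n$ is conformally $\Sigma_{p_n,t_n}$, compatibly with the labels, with $(p_n,t_n)\to(p^\circ,0)$.

The Weierstrass form of $M_n$ has $A$-periods $2\pi\ii Z$, where $Z=-(f_n+\ii\sigma e_3)$ and $f_n\to f^\circ$ is the flux. It is therefore the form $\Phi$ above. It satisfies $Q=0$, so $f_n\in\cF$ and $(p_n,t_n)$ is the solution in Proposition~\ref{prop:pt}. Hence $M_n$ is a translate of $M(f_n)$. The last assertion of (2) follows from~\eqref{eq:period}, because $|L_hg_h|\le L_he^{-L_h}\to0$.

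(3) The uniqueness argument just given does not use the vanishing of the periods of the faces, so it applies to multivalued immersions. Apply it to $T\circ X$, which is glued from the towers $TS_v$ and has flux $f$. We conclude that $T\circ X$ is a translate of a reparameterization of $X$, and the horizontal periods correspond.

(4) If all $s_h$ vanish, then $t=0$. By uniqueness in Proposition~\ref{prop:pt}, each sphere carries the Scherk tower with wing directions $f_\eta$. Now $b_h=\Upsilon_h\Upsilon_{-h}$, with $\Upsilon$ computed for these towers. The term $-Z_h\log b_h$ has exactly the effect of replacing $w_\eta$ by the normalized coordinate $\Upsilon_\eta w_\eta$. So~\eqref{eq:asymptotic} gives the claim. \qed

\subsubsection{Solving balance and period problems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take as unknowns a deformation $\xi$ and an antisymmetric function $\psi$. Put
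\[
L_h=\ell_h/\eps+\dot\ell_h,\qquad\theta_\eta=\theta^\circ_\eta+\eps\dot\theta_\eta .
\]
Define $\rho_h,g_h$ by~\eqref{eq:rhog}, and set $\rho_r=1$, $g_r=0$. Then $\rho_h-1$ and $g_h$ are smooth for $\eps\ge0$, and flat at $\eps=0$. Extend $\lambda_h,\nu_h$ to all $f$ near $f^\circ$ by composing with a linear projection.

Write $H_v=\sum_{\eta\in v}\rho_\eta e^{\ii\theta_\eta}$. By Theorem~\ref{thm:exact}, we must solve $H=0$, $\sum_{h\in v}g_h=0$, $\Phor=0$ and $\Pver=0$. For $\eps>0$ this amounts to the vanishing of the five quantities on the left below. Each of them extends smoothly to $\eps=0$, with the value shown on the right.
\begin{align*}
\eps^{-1}\operatorname{proj}_{\cN^\perp}H&\;\longrightarrow\;F(\xi),\\
\Phor_c&\;\longrightarrow\;P_c(\xi)+\textstyle\sum_{h\in c}(\mu_h-\mu_{-h}),&&c\in\gF,\\
\Pver_c&\;\longrightarrow\;\textstyle\sum_{h\in c}\psi_h,&&c\in\gF,\\
-2\eps^{-2}\langle y,H\rangle&\;\longrightarrow\;\Omega(\xi)(y),&&y\in\cN,\\
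e^{\ell_C/\eps}\textstyle\sum_{h\text{ leaving }C}g_h&\;\longrightarrow\;\Fver_C(\xi,\psi),&&C\in\gK .
\end{align*}
Here $\ell_C$ is the length of the edges in $m(C)$. The first line uses the balance of $\Gamma$, the second uses $\sum_{h\in c}\ell_hu_h=0$, and the fourth uses~\eqref{eq:slide}. The last equations are equivalent to $\sum_{h\in v}g_h=0$ for all $v$, because the indicator functions of the sets in $\gK$ and the constant $1$ span $\R^\gV$. Passing to the limit in these equations proves (1).

At $\eps=0$, the first three lines define a submersion by Lemma~\ref{lem:image}, and its zero set is $\cX\times\cT$. So near $\zeta^\circ$, for small $\eps\ge0$, their solutions form a graph over an open set $U\subset\cX\times\cT$. This graph is smooth in $\eps$ and is $U$ itself at $\eps=0$. The last two lines restrict on it to a map
\[
\Psi_\eps\colon U\to\cN^*\times\R^\gK,
\]
smooth in $\eps\ge0$, with $\Psi_0=\Psi$. By Theorem~\ref{thm:exact}, the zeros of $\Psi_\eps$ correspond exactly to the surfaces whose data at scale $\eps$ are near $\zeta^\circ$.

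If $\zeta^\circ$ is stable, then any given neighborhood of it contains a zero of $\Psi_\eps$ once $\eps$ is small. This proves (2).

If $\zeta^\circ$ is regular, the Implicit Function Theorem parameterizes the zeros of $\Psi_\eps$ near $\zeta^\circ$ by those of $\Psi$, smoothly in $\eps$. Their dimension is
\[
\dim\cX+\dim\cT-\dim\cN-|\gK|=|\gR|-2 .
\]
This proves (3).
\end{proof}

\subsection{Embeddedness}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Fix $\delta'>0$ much smaller than $\delta$, and cut $M_n$ along the circles $|w_\eta|=\delta'$. The pieces at the vertices converge to truncated saddle towers. For large $n$ they are embedded, and they remain so when extended by any fixed length along the wings.

On a neck or an end, \eqref{eq:neck} shows that $X$ is $O(\delta')$-close in $C^1$ to a translate of the affine map $\log w_\eta\mapsto\re(Z_\eta\log w_\eta)$. This map parameterizes a flat vertical cylinder in the horizontal direction $\theta_\eta$. So the piece is an embedded graph over that cylinder. It lies within $O(\delta')$ of it, above a segment or a half-line.

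After scaling by $\eps_n$ and translating, these segments and half-lines converge to the edges of $\Gamma$. In particular, $\eps_nM_n$ converges to $\Gamma\times\R$. Two pieces can therefore meet only if they come from coincident closed edges or from rays with the same direction.

Consecutive parallel wings of a tower are joined by a convex arc. So their asymptotic planes are a positive distance apart and lie in the order prescribed by $\Gamma$. For coincident closed edges, the two segments are thus separated in the same order at both ends. Hence they are separated everywhere, by a distance that does not depend on $\delta'$.

Two ends from consecutive parallel rays $r,r+1$ also start out separated in the prescribed order, whether or not they leave the same vertex. They stay separated if $\theta_r\le\theta_{r+1}$. If $\theta_r>\theta_{r+1}$, their order is reversed near infinity, so they intersect.
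\end{proof}

\appendix

\section{Non-degeneracy of saddle towers}

The following lemma is known in equivalent forms; see~\cite[\S2.1]{PT}. The idea of using the conjugate Jacobi field is due to Cos\'in and Ros~\cite{CR}. We include a proof adapted to our notation.

\begin{lemma}\label{lem:tower}
At $(p^\circ,0,Z^\circ)$, the matrix $\partial q/\partial p$, indexed by the free punctures, is invertible.
\end{lemma}

\begin{proof}
At $t=0$ the spheres are independent, and
\[
q_\eta=2\sum_{\eta'\ne\eta}\frac{Z^\circ_\eta\cdot Z^\circ_{\eta'}}{p_\eta-p_{\eta'}} .
\]
The products $Z^\circ_\eta\cdot Z^\circ_{\eta'}$ are real, so the matrix is real. Let $\dot p$ be a real vector in its kernel, extended by zero at the three fixed punctures. The variation of $\Phi$ is $dY$, where
\[
Y=-\sum_\eta \frac{Z^\circ_\eta\,\dot p_\eta}{z-p^\circ_\eta}.
\]
The variation of $Q$ has at most three poles, all simple, so it vanishes. With $\Phi^\circ=\varpi\,dz$, this says that $Y'\cdot\varpi=0$.

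Put $J=\im Y\cdot N$. Since $N_{\bar z}$ is a multiple of $\varpi$, we have $\Delta J+|\nabla N|^2J=0$. Since $Z^\circ_\eta\cdot N(p^\circ_\eta)=0$, the function $J$ is bounded, so it extends smoothly across the punctures. On the real circle $\im Y$ is vertical and $N$ is horizontal, so $J=0$ there.

On the upper half-plane, $N_3$ solves the same Dirichlet problem and has no zero. It is thus a first eigenfunction, and $J=cN_3$ for a constant $c$. By analyticity this holds on the whole sphere. So $V=\im Y-ce_3$ is tangent to the tower, and we can write $V=\chi\varpi+\overline{\chi\varpi}$ for a smooth function $\chi$ off the punctures.

Now $0=V_z\cdot\varpi=\bar\chi_z|\varpi|^2$, so $\chi$ is holomorphic. Hence $\chi\varpi-Y/2\ii$ is constant. Since $\Phi^\circ$ has no zero, $\chi\,\partial_z$ is a holomorphic vector field on the sphere, and $\chi(p^\circ_\eta)=-\dot p_\eta/2\ii$. It vanishes at three points, hence identically. Therefore $\dot p=0$.
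\end{proof}

\end{document}
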